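\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{One big jump and the weak limit of exponential functionals\\ of heavy-tailed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a L\'evy process with mean $-m<0$ whose right tail varies regularly with index $-\alpha<-1$, and let $I_\xi(t)=\int_0^te^{-\xi_s}\D s$. Minchev and Savov proved that, for $a\in(0,1)$, the measures $y^{-a}\Pb(I_\xi(t)\in\D y)/\Pb(\xi_1>t)$ converge weakly as $t\to\infty$, and they expressed the limit through Bernstein-gamma functions. We give a short proof of their theorem under the same hypotheses. By conditioning on the first jump of order $t$ and using dominated convergence, we find that the limit is $m^{-\alpha}y^{-a}\int_0^\infty\Pb(I_\xi(s)\in\D y)\,\D s$. This argument is elementary and treats all $\alpha$ alike. It needs no Tauberian theorems, potential theory or fluctuation theory. Special functions enter only afterwards, when the known Mellin transform of the killed exponential functional is used to rewrite the limit.
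\end{abstract}

\tableofcontents

\section{Introduction and motivation}\label{sec:intro}

To a real-valued L\'evy process $\xi=(\xi_s)_{s\ge0}$ we attach its exponential functional
\[
I_\xi(t):=\int_0^te^{-\xi_s}\,\D s,\qquad t\ge0.
\]
When $t$ is replaced by an independent exponential time, the Mellin transform of this variable is known in full generality \cite{PS18}. The law at a fixed time is much less accessible; see the surveys \cite{BY05,MSsurvey}. If $\xi$ drifts to $-\infty$, then $I_\xi(t)\to\infty$, and one asks how fast $\E[F(I_\xi(t))]$ decays for functions $F$ that vanish at infinity. Survival probabilities of branching processes in a L\'evy environment are expectations of this kind \cite{LX18,PPS16,Xu21}.

For processes with a finite negative mean and a regularly varying right tail, the question is settled by the main theorem of Minchev and Savov \cite[Theorem 3.1]{MS}. It states that the law of $I_\xi(t)$, weighted by $y^{-a}$ and divided by $\Pb(\xi_1>t)$, has a weak limit, and it gives the limit as a Mellin--Barnes integral. The proof in \cite{MS} is long and mostly analytic.

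Here we prove that theorem by a direct argument. With $m=-\E[\xi_1]$ and $\Pi$ the L\'evy measure of $\xi$, we show that
\begin{equation}\label{eq:intro}
\lim_{t\to\infty}\frac{\E[F(I_\xi(t))]}{\Pi((mt,\infty))}=\int_0^\infty\E[F(I_\xi(s))]\,\D s .
\end{equation}
The formula has a simple meaning. A jump larger than $mt$ arrives at some time $s$, at rate $\Pi((mt,\infty))$. It lifts the process so high that the functional stays practically frozen at $I_\xi(s)$ until time $t$. The Mellin--Barnes integral of \cite{MS} is the right-hand side of \eqref{eq:intro} written in other terms.

Section \ref{sec:prelim} lists the facts that we quote, describes the method and discusses earlier work. The theorem is stated in Section \ref{sec:main}. In Section \ref{sec:proof} it is deduced from four lemmas, which are proved in Section \ref{sec:aux}. No result of \cite{MS} is used.

\section{Preliminaries, methodology and background}\label{sec:prelim}

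\subsection{Notation and standard facts}

We write $I(t)$ for $I_\xi(t)$, $\E[X;A]$ for $\E[X\mathbf 1_A]$, and $\Pib(x)$ for $\Pi((x,\infty))$. The exponent $\Psi$ is defined by $\E[e^{z\xi_1}]=e^{\Psi(z)}$ for $z\in i\mathbb R$. Weak convergence refers to bounded continuous test functions on $(0,\infty)$. Throughout, $\E[\xi_1]=-m\in(-\infty,0)$.

For $h\ge3$, let $T_h$ be the time of the first jump of $\xi$ larger than $h$, and let $\xi^{(h)}$ be $\xi$ with all such jumps deleted. The process $\xi^{(h)}$ is a L\'evy process, is independent of the deleted jumps, and agrees with $\xi$ on $[0,T_h)$. For $\lambda\ge0$ it satisfies
\begin{equation}\label{eq:psi}
\E\big[e^{\lambda\xi^{(h)}_s}\big]=e^{s\psi_h(\lambda)}<\infty,\qquad
\psi_h(\lambda)=\psi_3(\lambda)+\int_{(3,h]}(e^{\lambda x}-1)\,\Pi(\D x);
\end{equation}
see \cite[Theorems 19.2 and 25.17]{Sato}. We also use the strong law $\xi_t/t\to-m$ a.s.\ \cite[Theorem 36.5]{Sato}.

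If one of $\Pb(\xi_1>t)$ and $\Pib(t)$ is regularly varying with negative index, the two are asymptotically equivalent \cite[Theorem 1.1]{Wat}. When the index is $-\alpha<-1$, the basic properties of regular variation \cite[Section 1.5]{BGT} give the following.
\begin{itemize}
\item[(R1)] $\int_{(3,\infty)}x^{1+\delta}\,\Pi(\D x)<\infty$ for some $\delta>0$.
\item[(R2)] $\Pib(x_t)\sim\Pib(mt)$ whenever $x_t/t\to m$.
\item[(R3)] $\Pib(\eps t)=O(\Pib(mt))$ for every $\eps>0$, and $t^{-K}=o(\Pib(mt))$ for some $K>0$.
\end{itemize}

\subsection{Bernstein-gamma functions and the Mellin transform}\label{sec:BG}

This subsection is needed only for the analytic form of the limit. A Bernstein function is a function $\phi\not\equiv0$ of the form
\begin{equation}\label{eq:Bern}
\phi(z)=\phi(0)+dz+z\int_0^\infty e^{-zv}\bar\mu(v)\,\D v,\qquad \Re z>0,
\end{equation}
where $\phi(0),d\ge0$ and $\bar\mu$ is the tail of the L\'evy measure of a subordinator. On $(0,\infty)$ the function $\phi$ is positive and non-decreasing, and $\phi(x)/x$ is non-increasing. The Mellin transform of a positive random variable $Y$ is $\mathcal M(z)=\E[Y^{z-1}]$. It is log-convex on the real axis and satisfies $|\mathcal M(z)|\le\mathcal M(\Re z)$.

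The Bernstein-gamma function $W_\phi$ is the unique Mellin transform of a positive random variable with
\begin{equation}\label{eq:W}
W_\phi(z+1)=\phi(z)W_\phi(z)\quad\text{for }\Re z>0,\qquad W_\phi(1)=1 .
\end{equation}
It is analytic and has no zeros on $\Re z>0$ \cite[Section 4]{PS18}. If $\phi(0)>0$, then on the same half-plane $\Gamma/W_\phi$ is also the Mellin transform of a positive random variable, namely the exponential functional of the killed subordinator with exponent $\phi$ \cite[Theorem 2.4(1)]{PS18}.

Put $A_+=[0,\infty)$ and $A_-=(0,\infty)$. For $q,x\ge0$, the Wiener--Hopf factors of $\xi$ are
\begin{equation}\label{eq:WH}
\phi_\pm(q,x)=\exp\bigg(\int_0^\infty\!\!\int_{A_\pm}\frac{e^{-t}-e^{-qt-xv}}{t}\,\Pb(\pm\xi_t\in\D v)\,\D t\bigg).
\end{equation}
The functions $\phi_{q,\pm}:=\phi_\pm(q,\cdot)$ extend to Bernstein functions, and $\phi_+(q,0)\phi_-(q,0)=q$. Since $\xi$ drifts to $-\infty$, we have $\phi_+(0,0)>0$. See \cite[Chapter VI]{Ber} for these facts. In the notation of \cite{MS}, set
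\[
M_\Psi(q,z):=\frac{\Gamma(z)}{W_{\phi_{q,+}}(z)}\,W_{\phi_{q,-}}(1-z),\qquad q\ge0,\quad 0<\Re z<1 .
\]
Let $\mathbf e_q$ be an independent exponential time of rate $q>0$. The formula of Patie and Savov \cite[Theorem 2.4(1)]{PS18} states that $\E[I(\mathbf e_q)^{z-1}]=\phi_-(q,0)M_\Psi(q,z)$. Dividing by $q$ turns it into
\begin{equation}\label{eq:PS}
\int_0^\infty e^{-qs}\,\E[I(s)^{z-1}]\,\D s=\frac{M_\Psi(q,z)}{\phi_+(q,0)},\qquad q>0,\quad 0<\Re z<1 .
\end{equation}
This identity holds for every L\'evy process and involves no assumption on the tails.

\subsection{Methodology}

The proof in \cite{MS} recovers the behaviour at large times from \eqref{eq:PS}. It differentiates in $q$ a number of times that grows with $\alpha$, and it estimates the derivatives along vertical lines through convolution powers of potential measures. It then applies Tauberian theorems. Integer $\alpha$ requires de Haan theory and an a priori probabilistic bound, and compound Poisson processes with positive drift require separate estimates.

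We work at a fixed time $t$ and split the expectation according to whether a jump larger than $\eps t$ has occurred. If none has, the inequalities of Jensen and H\"older reduce the contribution to one exponential moment of $\xi^{(\eps t)}$, which is negligible. If one has occurred at time $s$, the functional is at least $I(s)$. This supplies a dominating function, and the law of large numbers identifies the limit. The same splitting shows that the dominating function is integrable. Formula \eqref{eq:PS} is used once, at the end, with $q\downarrow0$.

\subsection{Background and previous results}

That a heavy-tailed process with negative drift stays high because of one early big jump is a classical observation; see Durrett \cite{Dur}. For the first passage time $\tau$ below a fixed negative level, Denisov and Shneer \cite{DS} proved that $\Pb(\tau>t)\sim\E[\tau]\,\Pib(mt)$, and Wu and Xu \cite{WX} obtained local versions. Since $\E[\tau]=\int_0^\infty\Pb(\tau>s)\,\D s$, this relation has the same shape as \eqref{eq:intro}. Vatutin and Zheng \cite{VZ} used the early jump for branching processes in a random environment.

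Xu \cite{Xu21} applied the idea to $\E[F(I(t))]$, by way of fluctuation theory and conditional limit theorems, and later treated random walks \cite{Xu23}. He found the rate $\Pib(mt)$ and a probabilistic expression for the constant. As explained in \cite[Section 2.4]{MS}, his result assumes local regular variation and a bounded, monotone, locally Lipschitz $F$. These restrictions were removed in \cite{MS}, which contains the only proof of the full theorem known to us.

The closest precursor of our argument is \cite[Lemma 6.3]{MS}. There the bound $\E[I(t)^{-a}]=O(\Pib(t))$ is obtained as an input for de Haan theory. Its proof splits at the first jump of size at least $\eps t$ and uses a Chernoff bound with parameter of order $t^{-1}\ln t$, in the tradition of Fuk and Nagaev \cite{FN}. We take both devices from there. What we add is the passage to the limit inside this decomposition, which makes the Tauberian analysis unnecessary, and short proofs of the two estimates that justify it.

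\section{Main result on exponential functionals}\label{sec:main}

The following is \cite[Theorem 3.1]{MS}, together with a description of the limit as a weighted occupation measure.

\begin{theorem}\label{thm:main}
Let $\xi$ be a L\'evy process with $\E[\xi_1]=-m\in(-\infty,0)$. Suppose that, as $t\to\infty$,
\begin{equation}\label{eq:tail}
\Pb(\xi_1>t)\sim t^{-\alpha}\ell(t),\qquad\text{or equivalently}\qquad\Pib(t)\sim t^{-\alpha}\ell(t),
\end{equation}
where $\alpha>1$ and $\ell$ is slowly varying. Fix $a\in(0,1)$ and define
\begin{equation}\label{eq:nu}
\nu_a(\D y):=m^{-\alpha}y^{-a}\int_0^\infty\Pb(I_\xi(s)\in\D y)\,\D s .
\end{equation}
\begin{enumerate}
\item[(i)] The measure $\nu_a$ is finite and atomless, its support is $(0,\infty)$, and
\begin{equation}\label{eq:weak}
\frac{t^\alpha}{\ell(t)}\,y^{-a}\,\Pb(I_\xi(t)\in\D y)\xrightarrow[t\to\infty]{w}\nu_a(\D y).
\end{equation}
\item[(ii)] For all $x>0$ and $b\in(a-1,0)$,
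\begin{equation}\label{eq:MB}
\nu_a((0,x])=-\frac{1}{2\pi i\,\phi_+(0,0)\,m^{\alpha}}\int_{\Re z=b}\frac{x^{-z}}{z}\,M_\Psi(0,z+1-a)\,\D z ,
\end{equation}
and the integral converges absolutely.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Pib(mt)\sim m^{-\alpha}t^{-\alpha}\ell(t)$, the convergence \eqref{eq:weak} says exactly that \eqref{eq:intro} holds for every continuous $F$ with $\sup_{y>0}y^a|F(y)|<\infty$. This is \cite[Corollary 3.3]{MS}. The choice $F(y)=y^{-a}$, combined with \eqref{eq:Mellin} below, gives the moment asymptotics of \cite[Corollary 3.4]{MS}.
\end{remark}

\begin{remark}
Our proof of \eqref{eq:intro} uses \eqref{eq:tail} only through (R1)--(R3). It therefore applies whenever (R1) holds and $\Pib$ is positive and of intermediate regular variation, that is,
\[
\lim_{c\downarrow1}\liminf_{x\to\infty}\Pib(cx)/\Pib(x)=1 .
\]
Indeed, (R2) then follows by monotonicity. Moreover, $\Pib(cx)\ge\Pib(x)/2$ for some $c>1$ and all large $x$, and iterating this gives (R3). An example outside \eqref{eq:tail} is $\Pib(x)=x^{-3}(2+\sin\ln x)$ for $x\ge1$.
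\end{remark}

\section{Proof of the main result}\label{sec:proof}

The proof rests on four lemmas, all under the hypotheses of Theorem \ref{thm:main}. The first three give part (i), and the last is needed only for part (ii). Let $\widetilde I$ be the exponential functional of an independent copy of $\xi$.

\begin{lemma}\label{lem:jump}
For $h\ge3$, $t>0$ and Borel $F\ge0$,
\[
\E[F(I(t));\,T_h\le t]=\int_0^t\E\bigg[\ind{T_h>s}\int_{(h,\infty)}F\big(I(s)+e^{-\xi_s-x}\widetilde I(t-s)\big)\,\Pi(\D x)\bigg]\D s .
\]
\end{lemma}

\begin{lemma}\label{lem:small}
For every $a\in(0,1)$ and $K>0$ there is $\eps\in(0,m)$ such that
\[
\E[I(t)^{-a};\,T_{\eps t}>t]=O(t^{-K})\qquad\text{as }t\to\infty .
\]
\end{lemma}

\begin{lemma}\label{lem:int}
For every $a\in(0,1)$ we have $\int_0^\infty\E[I(s)^{-a}]\,\D s<\infty$.
\end{lemma}

\begin{lemma}\label{lem:Mellin}
For $0<\Re z<1$,
\begin{equation}\label{eq:Mellin}
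\int_0^\infty\E[I(s)^{z-1}]\,\D s=\frac{M_\Psi(0,z)}{\phi_+(0,0)} .
\end{equation}
Moreover, there is $\eta>0$ such that $M_\Psi(0,c+iy)=O(|y|^{-\eta})$ as $|y|\to\infty$, for each $c\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By the strong law, for each $\gamma\in(0,m)$ there is an a.s.\ finite $C$ with $|\xi_u+mu|\le C+\gamma u$ for all $u\ge0$. Integrating $e^{-\xi_u}$ and letting $\gamma\downarrow0$, we get
\begin{equation}\label{eq:LLN}
t^{-1}\ln I(t)\to m\quad\text{a.s.}
\end{equation}
In particular, $s\mapsto I(s)$ is a.s.\ a continuous increasing bijection of $(0,\infty)$. Hence $\nu_a$ has no atoms and charges every open subinterval of $(0,\infty)$. It is finite by Lemma \ref{lem:int}.

It remains to prove \eqref{eq:intro} for continuous $F$ with $|F(y)|\le y^{-a}$. Take $K$ from (R3) and then $\eps\in(0,m)$ from Lemma \ref{lem:small}. The event $\{T_{\eps t}>t\}$ contributes $o(\Pib(mt))$ to $\E[F(I(t))]$. Applying Lemma \ref{lem:jump} to the positive and negative parts of $F$, we obtain
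\begin{equation}\label{eq:split}
\frac{\E[F(I(t))]}{\Pib(mt)}=o(1)+\int_0^t\E[Z_t(s)]\,\D s ,
\end{equation}
where, with $L_t=L_t(s):=\ln\widetilde I(t-s)-\xi_s$,
\[
Z_t(s):=\frac{\ind{T_{\eps t}>s}}{\Pib(mt)}\int_{(\eps t,\infty)}F\big(I(s)+e^{L_t-x}\big)\,\Pi(\D x).
\]
The integrand is at most $I(s)^{-a}$ in absolute value. By (R3), for all large $t$ we therefore have $|Z_t(s)|\le C'I(s)^{-a}$ with a deterministic constant $C'$. This bound is integrable with respect to $\D s\otimes\Pb$ by Lemma \ref{lem:int}.

We claim that $Z_t(s)\to F(I(s))$ a.s.\ for each fixed $s>0$. The path of $\xi$ is bounded on $[0,s]$, so $T_{\eps t}>s$ for large $t$. By \eqref{eq:LLN} applied to $\widetilde I$, we have $L_t/t\to m>\eps$. Thus $L_t-\sqrt t>\eps t$ for large $t$, and (R2) gives $\Pib(L_t\pm\sqrt t)\sim\Pib(mt)$. Cut the integral at $L_t\pm\sqrt t$.
\begin{itemize}
\item On $(\eps t,L_t-\sqrt t\,]$ the integrand is at most $e^{-a\sqrt t}$ in absolute value, and the $\Pi$-mass is $O(\Pib(mt))$.
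\item On $(L_t-\sqrt t,L_t+\sqrt t\,]$ the integrand is bounded by $I(s)^{-a}$, and the $\Pi$-mass is $o(\Pib(mt))$.
\item On $(L_t+\sqrt t,\infty)$ we have $e^{L_t-x}\le e^{-\sqrt t}$, so the integrand tends uniformly to $F(I(s))$. The $\Pi$-mass is asymptotic to $\Pib(mt)$.
\end{itemize}
This proves the claim. Dominated convergence in \eqref{eq:split} now gives \eqref{eq:intro}. Taking $F(y)=y^{-a}f(y)$, with $f$ continuous and $|f|\le1$, gives \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $N(x)=\nu_a((0,x])$ and $\Re z=b\in(a-1,0)$. Since $a-b\in(0,1)$, Lemma \ref{lem:int} shows that $\int y^b\nu_a(\D y)<\infty$. By Fubini's theorem, \eqref{eq:nu} and \eqref{eq:Mellin},
\[
\int_0^\infty x^{z-1}N(x)\,\D x=-\frac1z\int_{(0,\infty)}y^z\,\nu_a(\D y)=-\frac{M_\Psi(0,z+1-a)}{z\,\phi_+(0,0)\,m^\alpha},
\]
where the integrals converge absolutely. By Lemma \ref{lem:Mellin}, the right-hand side is $O(|z|^{-1-\eta})$ on the line $\Re z=b$, so it is integrable there. Since $N$ is continuous, Mellin inversion gives \eqref{eq:MB} for every $x>0$.
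\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $J$ be the size of the jump at $T_h$. Then $T_h$, $J$ and $\xi^{(h)}$ are independent, and
\[
\Pb(T_h\in\D s,\,J\in\D x)=e^{-s\Pib(h)}\,\D s\,\Pi(\D x),\qquad s>0,\ x>h .
\]
Let $I^{(h)}$ be the exponential functional of $\xi^{(h)}$. On $\{T_h\le t\}$ we have
\[
I(t)=I^{(h)}(T_h)+e^{-\xi^{(h)}_{T_h}-J}\,\widetilde I(t-T_h).
\]
Here $\widetilde I$ is built from the increments of $\xi$ after $T_h$, and by the strong Markov property it is a copy of $I$ independent of the path up to $T_h$. Therefore
\[
\E[F(I(t));\,T_h\le t]=\int_0^te^{-s\Pib(h)}\,\E\bigg[\int_{(h,\infty)}F\big(I^{(h)}(s)+e^{-\xi^{(h)}_s-x}\widetilde I(t-s)\big)\Pi(\D x)\bigg]\D s ,
\]
where now $\widetilde I$ is independent of $\xi$. Finally, the event $\{T_h>s\}$ has probability $e^{-s\Pib(h)}$ and is independent of $\xi^{(h)}$, and on it $\xi=\xi^{(h)}$ on $[0,s]$.
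\end{proof}

The next two proofs share two inequalities. Put $g_a(t):=\E[I(t)^{-a}]$. Take $F(y)=y^{-a}$ in Lemma \ref{lem:jump} and drop the second summand in the argument of $F$. This gives
\begin{equation}\label{eq:ineq}
g_a(t)\le\E[I(t)^{-a};\,T_h>t]+\Pib(h)\int_0^t\E[I(s)^{-a};\,T_h>s]\,\D s .
\end{equation}
Next, let $\lambda>0$ and $0\le u<t$. Since $I(t)\ge\int_u^te^{-\xi_s}\D s$, Jensen's inequality gives $I(t)^{-\lambda}\le(t-u)^{-\lambda-1}\int_u^te^{\lambda\xi_s}\D s$. On $\{T_h>t\}$ we may replace $\xi$ by $\xi^{(h)}$, so \eqref{eq:psi} yields
\begin{equation}\label{eq:Jensen}
\E[I(t)^{-\lambda};\,T_h>t]\le(t-u)^{-\lambda-1}\int_u^te^{s\psi_h(\lambda)}\,\D s .
\end{equation}
For $h=3$, $u=0$ and $\lambda=a$, the right-hand side is at most $t^{-a}e^{t|\psi_3(a)|}$. Inserting this in \eqref{eq:ineq}, we conclude that
\begin{equation}\label{eq:local}
g_a(t)<\infty\quad\text{and}\quad\int_0^tg_a(s)\,\D s<\infty\qquad\text{for all }t>0,\ a\in(0,1).
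\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Take $\delta$ from (R1) and put $\lambda=\delta h^{-1}\ln h$. The function $x^{-1}\ln x$ decreases on $[3,\infty)$, so
\[
0\le\frac{e^{\lambda x}-1}{\lambda}\le xe^{\lambda x}\le x^{1+\delta}\qquad\text{for }3\le x\le h .
\]
As $h\to\infty$ we have $\lambda\downarrow0$ and $\psi_3(\lambda)/\lambda\to\E[\xi^{(3)}_1]$. By \eqref{eq:psi} and dominated convergence,
\[
\frac{\psi_h(\lambda)}{\lambda}\longrightarrow\E[\xi_1^{(3)}]+\int_{(3,\infty)}x\,\Pi(\D x)=-m .
\]
Now let $h=\eps t$ with $\eps>0$ fixed. Then $(t-1)\psi_h(\lambda)\sim-(m\delta/\eps)\ln t$. By \eqref{eq:Jensen} with $u=t-1$, for large $t$,
\[
\E[I(t)^{-\lambda};\,T_h>t]\le e^{(t-1)\psi_h(\lambda)}\le t^{-m\delta/(2\eps)} .
\]
To pass from $\lambda$ to $a$, fix $a'\in(a,1)$. For large $t$ we have $\lambda<a$, so $a=\theta\lambda+(1-\theta)a'$ with $\theta=(a'-a)/(a'-\lambda)\in(a'-a,1)$. H\"older's inequality and $I(t)\ge I(1)$ give
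\[
\E[I(t)^{-a};\,T_h>t]\le\E[I(t)^{-\lambda};\,T_h>t]^{\theta}\,g_{a'}(1)^{1-\theta}\le\big(1+g_{a'}(1)\big)\,t^{-(a'-a)m\delta/(2\eps)} .
\]
The constant is finite by \eqref{eq:local}. It remains to choose $\eps\in(0,m)$ so small that $(a'-a)m\delta/(2\eps)\ge K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Put $G(t)=\int_0^tg_a(s)\,\D s$, which is finite by \eqref{eq:local}. Take $\eps$ from Lemma \ref{lem:small} with $K=2$. By \eqref{eq:ineq} with $h=\eps t$, there are $C>0$ and $t_0\ge1$ such that
\[
g_a(t)\le Ct^{-2}+\Pib(\eps t)\,G(t)\qquad\text{for }t\ge t_0 .
\]
By (R1) we may enlarge $t_0$ so that $\int_{t_0}^\infty\Pib(\eps t)\,\D t\le1/2$. Integration over $[t_0,r]$ then gives $G(r)\le G(t_0)+C+G(r)/2$. Hence $G(r)\le2G(t_0)+2C$ for all $r>t_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Mellin}]
The continuity of $M_\Psi$ at $q=0$ and sharper decay estimates are contained in \cite[Section 7 and Theorem 2.3]{PS18}. The little that we need follows directly from \eqref{eq:W}.

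\emph{The identity.} By Lemma \ref{lem:int}, the left-hand side of \eqref{eq:Mellin} is analytic in the strip, and so is the right-hand side. It is therefore enough to treat real $z=c\in(0,1)$. Let $q\downarrow0$ in \eqref{eq:PS}. Monotone convergence applies to the left-hand side. Applied in \eqref{eq:WH}, it also gives $\phi_\pm(q,x)\to\phi_\pm(0,x)$ for $x\ge0$. So we only need to know that $W_\phi(c)$, for $c\in(0,1)$, is continuous under pointwise convergence of Bernstein functions.

This is the Bohr--Mollerup argument, as used in \cite{Web}. For an integer $n\ge1$, log-convexity and \eqref{eq:W} give
\[
\phi(n)^c\le\frac{W_\phi(n+1+c)}{W_\phi(n+1)}\le\phi(n+1)^c\le\Big(1+\frac1n\Big)\phi(n)^c .
\]
Expanding the ratio by \eqref{eq:W}, we obtain
\[
P_n(\phi)\le W_\phi(c)\le\Big(1+\frac1n\Big)P_n(\phi),\qquad
P_n(\phi):=\frac{\phi(n)^c}{\phi(c)}\prod_{k=1}^n\frac{\phi(k)}{\phi(c+k)} .
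\]
Each $P_n$ is continuous under pointwise convergence and $n$ is arbitrary, so $W_\phi(c)$ is continuous as well.

\emph{The decay.} Let $z=c+iy$, $\phi=\phi_{0,+}$ and $R=\Gamma/W_\phi$. Since $|W_{\phi_{0,-}}(1-z)|\le W_{\phi_{0,-}}(1-c)$, it suffices to bound $R(z)$. We have $R(z)=R(z+1)\phi(z)/z$. Also $|R(z+n)|\le R(c+n)$, because $R$ is a Mellin transform. Hence
\[
\frac{|R(z)|}{R(c)}\le\prod_{k=0}^{n-1}\frac{|\phi(z+k)/(z+k)|}{\phi(c+k)/(c+k)} .
\]
If $u=\Re w>0$ and $|w|\ge2u$, then \eqref{eq:Bern} gives
\[
\bigg|\frac{\phi(w)}{w}\bigg|\le\frac{\phi(0)}{|w|}+\frac{\phi(u)-\phi(0)}{u}\le\frac{\phi(u)}{u}\bigg(1-\frac{\phi(0)}{2\phi(u)}\bigg).
\]
For $n=\lfloor|y|/2\rfloor$ this applies to every $w=z+k$ with $0\le k<n$. As $\phi(c+k)\le(k+1)\phi(1)$, the factor with index $k$ is at most $1-\eta/(k+1)$, where $\eta:=\phi(0)/(2\phi(1))>0$. The product is therefore at most $(n+1)^{-\eta}\le(|y|/2)^{-\eta}$.
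\end{proof}

\end{document}
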